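\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Zero-dimensional invariant measures of circle maps]{Sharp conditions for zero Hausdorff dimension of invariant measures of piecewise smooth circle homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irrational rotation numbers for which a piecewise smooth circle homeomorphism with typically placed breaks has an invariant measure of zero Hausdorff dimension. The mean nonlinearity is arbitrary. When it vanishes, these are exactly the numbers whose partial quotients have unbounded averages.

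For piecewise linear homeomorphisms we remove all genericity assumptions, and give a necessary and sufficient condition valid for every irrational rotation number and every configuration of breaks. The same condition applies to piecewise $C^{2+\gamma}$ maps with zero mean nonlinearity if the partial quotients grow subexponentially. No condition of this kind covers all rotation numbers, even for piecewise analytic maps.
\end{abstract}
\maketitle

\section{Introduction}

A circle homeomorphism $f$ with irrational rotation number $\alpha=[a_1,a_2,\dots]$ preserves exactly one probability measure $\mu_f$. How strongly this measure is concentrated is described by its Hausdorff dimension $\dim_H(\mu_f)$, the smallest Hausdorff dimension of a set of full measure. We ask when this dimension vanishes.

For smooth diffeomorphisms, V.~Sadovskaya \cite{S} showed that every value in $[0,1]$ occurs for every Liouville rotation number. For maps with \emph{breaks}, that is, jumps of the derivative, singular measures appear for all irrational rotation numbers. This was shown by M.~Herman \cite{H} for piecewise linear (PL) maps with two breaks on different orbits, and by A.~Dzhalilov, D.~Mayer and U.~Safarov \cite{DMS} for maps whose \emph{mean nonlinearity} $\cN=\int D\log Df\,dx$ is not zero. Recently A.~Aliev and A.~Dzhalilov \cite{AD} characterized absolute continuity for a large class of PL maps.

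K.~Khanin and S.~Koci\'c \cite{KK} proved that $\dim_H(\mu_f)=0$ for $C^{2+\gamma}$ maps with a break and almost every rotation number, and that this fails for some irrational rotation numbers. Their method requires $\cN\ne0$. The case $\cN=0$ is the subject of F.~Trujillo's paper \cite{T}, which is our starting point. He proved that $\dim_H(\mu_f)=0$ for piecewise $C^3$ maps with $\cN=0$ and almost every \emph{combinatorial rotation number}. This means that both $\alpha$ and the $\mu_f$-distances between the breaks are typical. P.~Berk, K.~Fr\k{a}czek, \L.~Kotlewski and F.~Trujillo \cite{BFKT} later computed the dimension for affine interval exchanges of hyperbolic periodic type, and pointed out that the dimension for non-typical PL circle maps was an open problem.

We replace the generic condition of \cite{T} by necessary and sufficient ones. First, for every irrational $\alpha$ and almost every position of the breaks, a map with $\cN=0$ satisfies
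\[
\dim_H(\mu_f)=0\quad\Longleftrightarrow\quad \sup_n\frac{a_1+\dots+a_n}{n}=\infty .
\]
Here $\log Df$ need only be absolutely continuous between the breaks, and we also find the exact condition when $\cN\neq0$. Second, for \emph{every} PL map with irrational rotation number we compute $1/\dim_H(\mu_f)$ up to a bounded error, and so decide whether the dimension vanishes. For almost every $\alpha$, the same formula holds for piecewise $C^{2+\gamma}$ maps with $\cN=0$ and all positions of the breaks. Precise statements, and examples showing their limits, are in Section \ref{s:results}.

\section{Preliminaries}

We identify functions and measures on $\T=\R/\Z$ with their periodic lifts to $\R$. We write $B(x,r)=[x-r,x+r]$, and $\|x\|$ for the distance from $x$ to $\Z$.

\subsection{Continued fractions}
Let $\alpha\in(0,1)$ be irrational, with convergents $p_k/q_k$, where $p_0/q_0=0/1$. The number $\theta_k=q_k\alpha-p_k$ has sign $s_k=(-1)^k$. With $A_k=1/(q_k|\theta_k|)$, we have
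\begin{equation}\label{e:cf}
q_{k+2}\ge2q_k,\qquad a_{k+1}\le \frac{q_{k+1}}{q_k}\le a_{k+1}+1,\qquad \frac{q_{k+1}}{q_k}<A_k<a_{k+1}+2 .
\end{equation}
In particular $n=O(\log q_n)$. The number $\alpha$ is \emph{Liouville} if $\log q_{n+1}/\log q_n$ is unbounded.

Since $j\alpha=jp_k/q_k+j\theta_k/q_k$, the points $j\alpha\in\T$ with $0\le j<q_k$ are the multiples of $1/q_k$, all moved in the same direction by less than $|\theta_k|<1/q_{k+1}$. We say that an interval $J\subset\R$ has \emph{level $k$} if $2/q_k\le|J|\le4/q_k$. In this case the intervals $J+j\alpha$, $0\le j<q_k$, cover each point of $\T$ at least once and at most six times.

\subsection{P-homeomorphisms}
An orientation preserving circle homeomorphism $f$ is \emph{piecewise $C^r$} if $\T$ is a finite union of closed arcs on each of which $f$ is $C^r$ with positive derivative. We take derivatives from the right. We call $f$ a \emph{P-homeomorphism} if it is piecewise $C^1$ and $V=\Var\log Df<\infty$. It is of \emph{class AC} if, in addition, $\log Df$ is absolutely continuous between the breaks. Throughout, $C$ and the constants implicit in $O(\cdot)$ and $\asymp$ depend only on an upper bound for $V$, while $C_f$ may depend on $f$.

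Let $f$ be a P-homeomorphism with irrational rotation number $\alpha$. By Denjoy's theorem \cite[Ch.~VI]{H}, there is an orientation preserving homeomorphism $h$ with $f(h(x))=h(x+\alpha)$, and $\mu_f=h_*\mathrm{Leb}$. Let $y_1,\dots,y_d$ be the breaks and normalize $h(0)=y_1$. Their \emph{positions} and \emph{jumps} are
\[
\beta_i=h^{-1}(y_i)=\mu_f([y_1,y_i]),\qquad c_i=\log\frac{Df(y_i+)}{Df(y_i-)}\ne0 .
\]
We write $\beta=(\beta_2,\dots,\beta_d)\in\T^{d-1}$. We work in the coordinate of the rotation, with
\[
\phi=\log Df\circ h,\qquad \nu(E)=|h(E)|,\qquad S_j\phi(x)=\sum_{i<j}\phi(x+i\alpha).
\]
Then $\int\phi\,dx=0$, and $|S_{q_k}\phi|\le V$ by the Denjoy--Koksma inequality \cite[Ch.~VI]{H}. The chain rule gives
\begin{equation}\label{e:conf}
\nu(E+j\alpha)=\int_Ee^{S_j\phi}\,d\nu .
\end{equation}
If $f$ is of class AC and $N=(D\log Df)\circ h$, then
\begin{equation}\label{e:dphi}
d\phi=\sum_ic_i\delta_{\beta_i}+N\nu,\qquad \cN=\int N\,d\nu=-\sum_ic_i .
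\end{equation}

\subsection{Distortion}
Let $Z_k(x)=\sum_{0\le j<q_k}e^{S_j\phi(x)}$. The following estimates are classical. If $J$ has level $k$, then $\Var_JS_j\phi\le6V$ for $j\le q_k$, and $1\le\int_JZ_k\,d\nu\le6$ by \eqref{e:conf}. Hence
\begin{equation}\label{e:dist}
\sup_JZ_k+\Var_JZ_k\le C\inf_JZ_k,\qquad \nu(J)\asymp \frac1{Z_k(x)}\quad\text{for }x\in\overline J .
\end{equation}
Since $q_{k+2}\ge2q_k$ and $S_{j+q_k}\phi\ge S_j\phi-V$, we have $Z_{k+2}\ge(1+e^{-V})Z_k$. So there is $\lambda=\lambda(V)<1$ with
\begin{equation}\label{e:growth}
Z_l\le C\lambda^{k-l}Z_k\qquad\text{for }l\le k .
\end{equation}

\subsection{Dimension}
The Hausdorff dimension $\dim_H(\mu)$ and the packing dimension $\dim_P(\mu)$ are the $\mu$-essential suprema of the lower and the upper limit, respectively, of $\log\mu(B(y,\rho))/\log\rho$ as $\rho\to0$; see \cite[Ch.~10]{F}. We use the usual duality between a measure and its inverse measure (compare \cite{MR}).

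\begin{lemma}\label{l:dim}
For Lebesgue almost every $x$,
\[
\limsup_{r\to0}\frac{\log\nu(B(x,r))}{\log r}=\frac1{\dim_H(\mu_f)},\qquad
\liminf_{r\to0}\frac{\log\nu(B(x,r))}{\log r}=\frac1{\dim_P(\mu_f)} .
\]
\end{lemma}

\begin{proof}
Both limits are invariant under $x\mapsto x+\alpha$ by \eqref{e:conf}, so they are a.e.\ constant. They are at least $1$, since $h$ is differentiable a.e.

For a dyadic arc $I$ of length $2^{-m}$, let $5I$ be the concentric arc five times as long. Remove from each end of $I$ a subarc of $\mu_f$-measure $m^{-2}\mu_f(5I)$, or all of $I$ if this is impossible. The total measure removed is at most $10m^{-2}$. By the Borel--Cantelli lemma, the following holds for $\mu_f$-a.e.\ $y=h(x)$ and all large $m$. If $2^{-m}\le\rho<2^{1-m}$ and $R=\mu_f(B(y,\rho))$, then each half of $B(y,\rho)$ has measure at least $R/m^2$. Thus
\[
B(x,R/m^2)\subset h^{-1}(B(y,\rho))\subset B(x,R).
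\]
Define $r$ by $\nu(B(x,r))=2\rho$. Then $R/m^2\le r\le R$, so
\[
\frac{\log R}{\log\rho}=\frac{\log r}{\log\nu(B(x,r))}+o(1).
\]
The lemma follows, since $r\mapsto\rho$ is an increasing homeomorphism.
\end{proof}

\section{Statement of the main results}\label{s:results}

\begin{theorem}\label{t:typical}
Let $\alpha$ be any irrational number and let $d\ge1$. There is a full-measure set $\mathcal B_d(\alpha)\subset\T^{d-1}$ such that the following holds for every P-homeomorphism $f$ with rotation number $\alpha$, with $d$ breaks, and with $\beta\in\mathcal B_d(\alpha)$.
\begin{enumerate}
\item Suppose that $f$ is of class AC and has jumps of both signs, as is always the case when $\cN=0$. Then $\dim_H(\mu_f)=0$ if and only if
\begin{equation}\label{e:mean}
\sup_n\frac{a_1+\dots+a_n}n=\infty .
\end{equation}
\item Suppose that $f$ is piecewise $C^2$ and that all its jumps have the same sign $s\in\{1,-1\}$. Then $\dim_H(\mu_f)=0$ if and only if $\alpha$ is Liouville or
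\[
\limsup_{n\to\infty}\frac1{\log q_n}\sum_{k\le n,\ (-1)^k=s}a_{k+1}=\infty .
\]
\end{enumerate}
\end{theorem}

For $d=1$ there is no condition on the position, so (2) gives the exact set of rotation numbers in the theorem of \cite{KK} for one break.

Part (1) contains the main theorem of \cite{T}. Indeed, the combinatorial rotation number of $f$ is the interval exchange obtained by cutting the rotation of $[0,1)$ at $\beta_2,\dots,\beta_d$ and $1-\alpha$. Its lengths are piecewise affine coordinates on the space of pairs $(\alpha,\beta)$. Condition \eqref{e:mean} holds for almost every $\alpha$, and the set $\{(\alpha,\beta):\beta\in\mathcal B_d(\alpha)\}$ constructed below is Borel, so Fubini's theorem applies.

We turn to arbitrary positions. Let $\Gamma(t)=\frac12\{t\}(1-\{t\})$, where $\{t\}$ is the fractional part. Given $\alpha$, positions $\beta_i$ and jumps $c_i$ with $\sum c_i=0$, define
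\[
X_k(t)=\kappa_k-(-1)^ka_{k+1}\sum_{i=1}^dc_i\,\Gamma(t-q_k\beta_i),\qquad t\in\T,
\]
where the constant $\kappa_k$ is chosen so that $\int_\T e^{-X_k}dt=1$. This function is continuous, and affine between the points $q_k\beta_i$. Let $t_0,t_1,\dots$ be independent and uniformly distributed on $\T$, and put
\[
\Lambda_H=\limsup_{n\to\infty}\frac{\sum_{k\le n}X_k(t_k)}{\log q_n},\qquad
\Lambda_P=\liminf_{n\to\infty}\frac{\sum_{k\le n}X_k(t_k)}{\log q_{n+1}} .
\]
By Kolmogorov's zero--one law these are almost surely constant. Finally, let $\chi=\limsup_n n/\log q_n$, which is at most $2/\log2$.

\begin{theorem}\label{t:all}
Let $f$ be a P-homeomorphism with irrational rotation number $\alpha$. Assume that either
\begin{enumerate}
\item[(a)] $f$ is piecewise linear, or
\item[(b)] $f$ is piecewise $C^{2+\gamma}$ for some $\gamma>0$, $\cN=0$, and $\log a_n=o(n)$.
\end{enumerate}
Then, whatever the positions and the jumps of the breaks,
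\begin{equation}\label{e:formula}
\frac1{\dim_H(\mu_f)}=1+\Lambda_H+O(\chi),\qquad \frac1{\dim_P(\mu_f)}=1+\Lambda_P+O(\chi),
\end{equation}
where in each formula one side is infinite exactly when the other is. Moreover, $\dim_H(\mu_f)=0$ if and only if
\begin{equation}\label{e:series}
\sum_{j\ge0}\mathbb P\Big(\sum_{k:\ 2^j\le\log q_k<2^{j+1}}\max\{X_k(t_k),0\}>K2^j\Big)=\infty\quad\text{for every }K>0 .
\end{equation}
\end{theorem}

Each term in \eqref{e:series} is the volume of an explicit finite union of polytopes. The formulas \eqref{e:formula} are exact when $\log q_n/n\to\infty$. For two breaks the answer is simpler.

\begin{corollary}\label{c:two}
If $f$ is as in Theorem \ref{t:all} and has two breaks, with jumps $\pm c$ and positions $0$ and $\beta$, then
\[
\frac1{\dim_H(\mu_f)}\asymp1+|c|\limsup_{n\to\infty}\frac1{\log q_n}\sum_{k\le n}a_{k+1}\|q_k\beta\| .
\]
\end{corollary}

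The next result shows that the exceptional set and the absolute continuity in Theorem \ref{t:typical} cannot be dropped, and that some condition on $\alpha$ is needed in Theorem \ref{t:all}(b).

\begin{proposition}\label{p:sharp}
\begin{enumerate}
\item For every irrational $\alpha$ there is a PL map $f$ with rotation number $\alpha$, with two breaks on different orbits, and with $\dim_H(\mu_f)>0$.
\item For a residual set of $\alpha$, there is also a piecewise analytic map $\tilde f$ with the same rotation number, positions and jumps as $f$, and with $\dim_H(\mu_{\tilde f})=0$.
\item Any irrational $\alpha$, distinct positions and nonzero jumps are realized by a P-homeomorphism whose invariant measure has positive Hausdorff dimension.
\end{enumerate}
\end{proposition}

When $\cN\ne0$, $d\geq 2$ and $\beta\notin\mathcal B_d(\alpha)$, we do not obtain a complete characterization. Proposition \ref{p:criterion} and Lemmas \ref{l:liouville} and \ref{l:positive} still apply in that case.

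\subsection{Strategy of proof}
As in \cite{KK,T}, zero dimension comes from return maps that contract at a definite rate for many iterates. The proof in \cite{T} finds such return maps by Rauzy--Veech induction, after a reduction to PL maps by the rigidity theorem of \cite{BT}. We use neither tool. Instead, we add up the contributions of all scales, which gives bounds in both directions. Define
\[
P_k(t)=\int_\T\Gamma(t-q_kx)\,d\phi(x),\qquad
w_k=\frac{\exp(s_ka_{k+1}P_k)}{\int_\T\exp(s_ka_{k+1}P_k)\,dt}.
\]
The measure $\nu$ behaves like a Riesz product built from the densities $w_k$.

\begin{proposition}[Product formula]\label{p:product}
Let $f$ be any P-homeomorphism with irrational rotation number. For $n\ge1$, $x\in\T$ and $1/q_{n+1}\le r\le1/q_n$,
\begin{equation}\label{e:product}
\nu(B(x,r))=e^{O(n)}\prod_{k<n}w_k(q_kx)\int_{B(x,r)}w_n(q_ny)\,dy .
\end{equation}
Moreover, for every arc $I\subset\T$ with $|I|\ge2/a_{n+1}$,
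\begin{equation}\label{e:push}
\nu\{x\in\T:q_nx\in I\}\asymp\int_Iw_n\,dt .
\end{equation}
\end{proposition}

The proof splits orbits according to the Ostrowski expansion. For the sawtooth function, this way of evaluating Birkhoff sums goes back to Ostrowski, and it was applied to sums of their exponentials by B.~Borda \cite{B}.

For PL maps, $w_k=e^{-X_k}$. Theorem \ref{t:all} then follows by coupling the points $q_kx$ with independent variables. For other maps, $P_k$ depends on the unknown measure $\nu$ through \eqref{e:dphi}. We control this dependence with an averaging lemma that holds for all irrational rotation numbers.

\section{Proof of the product formula}

The function $P_k$ is $V/2$-Lipschitz. Therefore
\begin{equation}\label{e:w}
\operatorname{Lip}(\log w_k)\le Va_{k+1},\qquad|\log w_k|\le Va_{k+1},\qquad w_k\le Ca_{k+1}.
\end{equation}
When $k$ is fixed, we write $a=a_{k+1}$ and drop the index from $p,q,\theta,s,A,P,w$. The next lemma holds for any function $\phi$ of mean zero and variation at most $V$.

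\begin{lemma}\label{l:block}
For $y\in\T$ and integers $0\le b\le a$,
\[
S_{bq}\phi(y)=sa\big(P(qy+sb/A)-P(qy)\big)+O(1).
\]
\end{lemma}

\begin{proof}
Almost everywhere, $\phi=\Gamma'*d\phi$ and $\sum_{i<q}\Gamma'(x+i/q)=\Gamma'(qx)$. Hence $\sum_{i<q}\phi(x+i/q)=P'(qx)$ a.e. Now
\[
S_{bq}\phi(y)=\sum_{i<q}\sum_{l<b}\phi\big(y+ip/q+(l+i/q)\theta\big).
\]
The point with indices $(i,l)$ lies on the arc between $y+ip/q+l\theta$ and $y+ip/q+(l+1)\theta$. These arcs have disjoint interiors, because $b|\theta|<1/q$. Replacing each term by the mean of $\phi$ over its arc therefore changes the sum by at most $V$. The result is
\[
\frac1\theta\int_0^{b\theta}P'(qy+qu)\,du=sA\big(P(qy+sb/A)-P(qy)\big).
\]
Finally, $|A-a|\le2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:product}]
Apply Lemma \ref{l:block} at $y=x+i\alpha$ with $0\le i<q$. Since $\|qy-qx\|\le1/A$, we obtain from \eqref{e:w}
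\[
e^{S_{i+bq}\phi(x)}\asymp e^{S_i\phi(x)}\,\frac{w(qx+sb/A)}{w(qx)},\qquad0\le b\le a .
\]
The points $qx+sb/A$, $0\le b<a$, cut $\T$ into arcs with lengths between $1/A$ and $3/A$. By \eqref{e:w}, the sum of $w$ over these points is comparable to $a\int w=a$. This remains true if $b=a$ is included. As $aq\le q_{k+1}\le(a+1)q$, summing over $i$ and $b$ gives
\begin{equation}\label{e:rec}
\frac{Z_{k+1}(x)}{q_{k+1}}\asymp\frac{Z_k(x)}{q_k}\cdot\frac1{w_k(q_kx)} .
\end{equation}

Let $J\ni x$ be an interval with $2/q_{n+1}\le|J|\le2/q_n$, and cut it into intervals $J'$ of level $n+1$. By \eqref{e:dist} and \eqref{e:rec}, for every $y\in J'$,
\[
\nu(J')\asymp\frac1{Z_{n+1}(y)}\asymp\frac{q_n}{Z_n(x)}\,|J'|\,w_n(q_ny).
\]
Averaging over $y\in J'$ and summing over $J'$, we get
\begin{equation}\label{e:local}
\nu(J)\asymp\frac{q_n}{Z_n(x)}\int_Jw_n(q_ny)\,dy .
\end{equation}
Since $Z_0=q_0=1$, iterating \eqref{e:rec} now proves \eqref{e:product}.

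The set in \eqref{e:push} consists of $q_n$ intervals $J+j/q_n$, to which \eqref{e:local} applies. By \eqref{e:dist}, the measure of the $j$-th one is comparable to $\nu(B(x+j/q_n,1/q_n))\int_Iw_n$. These numbers add up to $2\int_Iw_n$.
\end{proof}

We record the case $r=1/q_{n+1}$ of \eqref{e:product}, with $n+1$ in place of $n$:
\begin{equation}\label{e:endpoint}
\nu(B(x,1/q_{n+1}))=\frac{e^{O(n)}}{q_{n+1}}\prod_{k\le n}w_k(q_kx).
\end{equation}

\section{Proof of Theorem \ref{t:typical}}

Consider the probability measures
\[
m_{k,x}=\frac1{Z_k(x)}\sum_{j<q_k}e^{S_j\phi(x)}\delta_{x+j\alpha}.
\]
For $f$ of class AC, put $e_k(x)=\int N\,dm_{k,x}-\cN$. By \eqref{e:conf} and \eqref{e:dphi},
\begin{equation}\label{e:dS}
d(S_{q_k}\phi)=\sum_i\sum_{j<q_k}c_i\delta_{\beta_i-j\alpha}+(\cN+e_k)Z_k\,\nu .
\end{equation}
The following lemma is proved in Section \ref{s:average}.

\begin{lemma}\label{l:average}
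If $f$ is of class AC, then
\[
\eta_k:=\sup_x\int_{B(x,1/q_k)}|e_k|Z_k\,d\nu\longrightarrow0 .
\]
If $f$ is piecewise $C^2$, then $e_k\to0$ uniformly. If $f$ is piecewise $C^{2+\gamma}$, then $\sup|e_k|$ and $\eta_k$ tend to zero exponentially.
\end{lemma}

\subsection{Zero dimension}
Call an index $k$ \emph{active} if $s_kc_i>0$ for some $i$. For $0<\delta\le1/2$, let
\[
G_\delta(\beta)=\{k:\ \|q_k(\beta_i-\beta_j)\|\ge\delta\text{ for all }i\ne j\}.
\]
Call a set $G\subset\N$ \emph{heavy} if
\[
\limsup_{n\to\infty}\frac1{\log q_n}\sum_{k\in G,\ k\le n}a_{k+1}=\infty .
\]

\begin{proposition}\label{p:criterion}
Let $f$ be of class AC. If, for some $\delta$, the active indices in $G_\delta(\beta)$ form a heavy set, then $\dim_H(\mu_f)=0$.
\end{proposition}

The main point is that the smooth part of $f$ cannot cancel an isolated break of the right sign.

\begin{lemma}\label{l:osc}
Given $f$ of class AC and $\delta$, there are $\varepsilon>0$ and $M$ such that $\osc P_k\ge\varepsilon$ for every active $k\in G_\delta(\beta)$ with $k\ge M$ and $a_{k+1}\ge M$.
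\end{lemma}

\begin{proof}
Otherwise there is a sequence of indices $k\in G_\delta(\beta)$ along which $k\to\infty$, $a\to\infty$ and $\osc P\to0$, and for which $s$ and some $i$ with $c:=sc_i>0$ are fixed. All limits below are taken along this sequence. Put
\[
g=sS_q\phi,\qquad \ell=\frac{\delta}{2q},\qquad J=(\beta_i-\ell,\beta_i+\ell).
\]
For $l\ne i$ and $0\le j<q$ we have $\|q(\beta_l-j\alpha)-q\beta_i\|\ge\delta-1/a>\delta/2$. For $0<j<q$ we have $\|j\alpha\|\ge1/(2q)$. So the only atom of \eqref{e:dS} in $J$ is the one with indices $i$ and $j=0$. By Lemma \ref{l:average}, on $J$ we have
\begin{equation}\label{e:dg}
dg=c\,\delta_{\beta_i}+s\cN Z_k\,\nu+(\text{a measure of total variation }o(1)).
\end{equation}

By Lemma \ref{l:block}, $\sum_{l<b}g(y+l\theta)=o(a)$ uniformly in $y$ and $b\le a$. An interval $I\subset J\setminus\{\beta_i\}$ of length $\ell/4$ contains a progression with step $\theta$ and at least $\delta a/8-1$ terms, and $g$ is continuous on $I$. Hence
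\begin{equation}\label{e:small}
\inf_I|g|=o(1).
\end{equation}
Choose $z^-,z^+\in J$ with $z^-<\beta_i-\ell/2$, $z^+>\beta_i+\ell/2$ and $g(z^\pm)=o(1)$. If $s\cN\ge0$, then \eqref{e:dg} gives $g(z^+)-g(z^-)\ge c-o(1)$, a contradiction.

Suppose now that $s\cN<0$. Then $g$ is decreasing on each side of $\beta_i$, up to an error $o(1)$. Thus
\begin{equation}\label{e:signs}
g\le o(1)\ \text{ on }[z^-,\beta_i),\qquad g\ge-o(1)\ \text{ on }(\beta_i,z^+].
\end{equation}
Let $v=\nu(B(\beta_i,1/q))$, and let $\Delta(y)>0$ be the $\nu$-measure of the interval between $y$ and $y+\theta$. By \eqref{e:conf},
\[
d\Delta=s(e^{sg}-1)\,\nu,
\]
and this density is an increasing function of $g$ that vanishes at $g=0$.

At least one of $g(\beta_i+)\ge c/2$ and $g(\beta_i-)\le-c/2$ holds. In the first case, let $z$ be the first point to the right of $\beta_i$ with $g(z)=c/4$. By \eqref{e:small}, it exists and $z\le\beta_i+\ell/4$. By \eqref{e:dg} and \eqref{e:dist},
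\[
c/4\le|\cN|\int_{\beta_i}^zZ_k\,d\nu+o(1)\le C|\cN|\,\frac{\nu([\beta_i,z])}{v}+o(1).
\]
Since $g\ge c/4$ on $(\beta_i,z]$, it follows that $\Delta(z)\ge\Delta(z)-\Delta(\beta_i)\ge2c'v$, with $c'>0$ independent of $k$. By \eqref{e:signs}, eventually $\Delta\ge c'v$ on all of $[z,z^+]$. This interval contains at least $\delta a/8-1$ intervals of length $|\theta|$ with disjoint interiors. Therefore $(\delta a/8-1)c'v\le v$, which is impossible for large $a$.

In the second case, let $z$ be the last point to the left of $\beta_i$ with $g(z)=-c/4$. The same estimates give $\Delta\ge c'v$ on $[z^-,z]$, and the same contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:criterion}]
Take $\varepsilon$ and $M$ from Lemma \ref{l:osc}, with $\varepsilon\le V/4$. Put $\rho=\varepsilon/(2V)$, and increase $M$ so that $M\ge1/\rho$. Let $G$ be the set of indices covered by that lemma. It is still heavy, because $n=O(\log q_n)$.

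For $k\in G$ let $u_k$ be a minimum point of $s_kP_k$. On $B(u_k,2\rho)$ we have $s_kP_k\le\max s_kP_k-\varepsilon/2$. By \eqref{e:w}, $w_k\le Ca_{k+1}e^{-\varepsilon a_{k+1}/2}$ there. Put
\[
\Sigma_n=\sum_{k\in G,\ k\le n}a_{k+1},\qquad T_n(x)=\sum_{k\in G,\ k\le n}a_{k+1}\mathbf 1_{B(u_k,\rho)}(q_kx).
\]
Since $0\le T_n\le\Sigma_n$ and $\int T_n\,dx=2\rho\Sigma_n$, the set $\{T_n\ge\rho\Sigma_n\}$ has measure at least $\rho$.

For $n\in G$, the radius $r=\rho/q_n$ is allowed in \eqref{e:product}. Using \eqref{e:w} and $a_1\cdots a_n\le q_n$, we get
\[
\nu(B(x,\rho/q_n))\le e^{Cn}a_{n+1}e^{-\varepsilon T_n(x)/2}\le e^{Cn}\,\Sigma_n\,e^{-\varepsilon T_n(x)/2}.
\]
Choose a sequence of $n\in G$ with $\Sigma_n/\log q_n\to\infty$. The points $x$ with $T_n(x)\ge\rho\Sigma_n$ for infinitely many of these $n$ form a set of measure at least $\rho$. At each of them, the upper limit in Lemma \ref{l:dim} is infinite.
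\end{proof}

The next lemma is the analogue of a fact proved for critical circle maps in \cite{T20}.

\begin{lemma}\label{l:liouville}
If $f$ is piecewise $C^2$, $\cN\ne0$ and $\alpha$ is Liouville, then $\dim_H(\mu_f)=0$.
\end{lemma}

\begin{proof}
Passing to lifts, let $u_n(y)=f^{q_n}(y)-y-p_n$. Then
\[
\int|u_n|\,d\mu_f=\int_0^1|h(x+\theta_n)-h(x)|\,dx=|\theta_n| .
\]
So $E_n=\{|u_n|\le|\theta_n|^{1/2}\}$ has measure at least $1-|\theta_n|^{1/2}$.

The circle is a union of at most $C_fq_n$ arcs on which $u_n$ is $C^2$. On these arcs, $u_n''\circ h=e^{S_{q_n}\phi}(\cN+e_n)Z_n$. By Lemma \ref{l:average}, $|u_n''|\ge e^{-V}|\cN|/2$ for large $n$. Hence $E_n$ is covered by $C_fq_n$ arcs of length $C_f|\theta_n|^{1/4}$. Choose an increasing sequence $n_j$ with $|\theta_{n_j}|\le q_{n_j}^{-j}$. Then $\limsup_jE_{n_j}$ has full measure and Hausdorff dimension zero.
\end{proof}

\subsection{Positive dimension and end of the proof}

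\begin{lemma}\label{l:positive}
We have $\dim_H(\mu_f)>0$ in each of the following cases:
\begin{enumerate}
\item $f$ is a P-homeomorphism and \eqref{e:mean} fails;
\item $f$ is piecewise $C^2$, $\alpha$ is not Liouville, and the set of active indices is not heavy.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{l:dim} and monotonicity in $r$, it suffices to show that
\[
-\log\nu(B(x,1/q_{n+1}))\le C_f\log q_n
\]
for large $n$. In case (1), this follows from \eqref{e:endpoint} and \eqref{e:w}, which bound the left side by $C\sum_{k\le n}a_{k+1}\le C_fn$.

In case (2), we claim that $\log w_k\ge-\log a_{k+1}-C_f$ whenever $k\geq 1$ is not active. Let $u=\log w_k$, and let $\nu_k$ be the image of $\nu$ under $x\mapsto q_kx$. Since $\Gamma''=\delta_0-1$, the measure $P_k''$ is the image of $d\phi$ under the same map. All $s_kc_i$ are negative, so \eqref{e:dphi} gives
\[
u''\le a\,\sup|N|\,\nu_k .
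\]
Let $I$ be a component of $\{w_k<1/a\}$. It is not the whole circle, and $u=-\log a$ at its endpoints. If $|I|<2/a$, the claim on $I$ follows from \eqref{e:w}. Otherwise \eqref{e:push} gives $\nu_k(I)\le C/a$. The Green function $\mathcal G$ of $-d^2/dt^2$ on $I$ takes values in $[0,1]$, so
\[
u(t)=-\log a-\int_I\mathcal G(t,t')\,u''(dt')\ge-\log a-C\sup|N|,\qquad t\in I .
\]
This proves the claim. Now \eqref{e:endpoint} and \eqref{e:w} give
\[
-\log\nu(B(x,1/q_{n+1}))\le2\log q_{n+1}+V\sum_{k\le n,\ k\text{ active}}a_{k+1}+C_fn\le C_f\log q_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:typical}]
Let $E$ denote either the set of even or the set of odd indices. Define $\mathcal B_d(\alpha)$ as the set of $\beta$ with the following property: for each such $E$ that is heavy, there is $\delta$ for which $E\cap G_\delta(\beta)$ is heavy.

For each $k$, the set $\{\beta:k\notin G_\delta(\beta)\}$ has measure at most $d^2\delta$. By Markov's inequality, for each $n$,
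\[
\sum_{k\in E\cap G_\delta(\beta),\ k\le n}a_{k+1}\ge\frac12\sum_{k\in E,\ k\le n}a_{k+1}
\]
outside a set of measure $2d^2\delta$. If $E$ is heavy, apply this along a sequence of $n$ realizing the upper limit. It shows that $E\cap G_\delta(\beta)$ is heavy on a set of measure at least $1-2d^2\delta$. Letting $\delta\to0$, we see that $\mathcal B_d(\alpha)$ has full measure.

The ``only if'' assertions follow from Lemma \ref{l:positive}. For the converse in (1), note that every index is active. By \eqref{e:cf} and concavity,
\[
\log q_n\le n\log\Big(1+\frac{a_1+\dots+a_n}n\Big).
\]
So \eqref{e:mean} implies that $\N$ is heavy, and hence that the even or the odd indices are. Proposition \ref{p:criterion} applies. In (2), the active indices are those with $(-1)^k=s$, and $\cN\ne0$. The converse follows from Proposition \ref{p:criterion} and Lemma \ref{l:liouville}.
\end{proof}

\subsection{Proof of Lemma \ref{l:average}}\label{s:average}
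We first prove a quantitative counterpart, for P-homeomorphisms, of the uniqueness of $1$-automorphic measures \cite{DY}.

\begin{claim}
There is $\zeta=\zeta(V)<1$ such that $|m_{n,x}(J)-\nu(J)|\le C\zeta^n$ for all $n$, all $x$ and all arcs $J$.
\end{claim}

\begin{proof}[Proof of the Claim]
Write $m=m_{n,x}$. Let $M_k^+$ and $M_k^-$ be the supremum and the infimum of $m(J)/\nu(J)$ over all bounded intervals $J\subset\R$ with $|J|\ge2/q_k$. By subdivision, it is enough to use intervals of level $k$. We have $M_k^-\le1\le M_k^+$, and $\omega_k=M_k^+-M_k^-$ is nondecreasing in $k$.

\emph{Step 1: $\omega_n\le C$.} For $j<q_n$, the Denjoy--Koksma inequality gives
\[
e^{S_j\phi(x)}Z_n(x+j\alpha)=\sum_{j\le i<j+q_n}e^{S_i\phi(x)}\le e^VZ_n(x).
\]
So an atom of $m$ at $y$ has mass at most $e^V/Z_n(y)$. An interval of level $n$ contains at most six atoms, and \eqref{e:dist} applies.

\emph{Step 2: $m$ almost satisfies \eqref{e:conf}.} Let $l\le n$ and $j<q_l$. The measure $e^{S_j\phi}m$, translated by $j\alpha$, is given by the same sum as $m$, but over the indices $j\le i<j+q_n$. Its difference from $m$ is thus dominated by the corresponding sum over $i\in[0,q_l)\cup[q_n,q_n+q_l)$. This last measure does not depend on $j$, and its mass is at most $(1+e^V)Z_l(x)/Z_n(x)$. By \eqref{e:growth}, for $J$ of level $l$,
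\begin{equation}\label{e:almost}
\Big|\int_JZ_l\,dm-\sum_{j<q_l}m(J+j\alpha)\Big|\le C\lambda^{n-l}.
\end{equation}

\emph{Step 3: contraction.} Let $L\le k\le n$ and $l=k-L$. Let $\tau$ be either $M_k^+\nu-m$ or $m-M_k^-\nu$. Then $0\le\tau(I)\le\omega_k\nu(I)$ for intervals with $|I|\ge2/q_k$. If $J$ has level $l$, then
\begin{equation}\label{e:neg}
\tau(I)\ge-C\lambda^L\omega_k\,\nu(J)\qquad\text{for every interval }I\subset J .
\end{equation}
Indeed, attach to $I$ an adjacent interval $I'$ of length $2/q_k$. Then $\tau(I)=\tau(I\cup I')-\tau(I')\ge-\omega_k\nu(I')$, and $\nu(I')\le C\lambda^L\nu(J)$ by \eqref{e:dist} and \eqref{e:growth}.

Suitable initial segments of the intervals $J+j\alpha$, $j<q_l$, form a partition of $\T$. Apply \eqref{e:neg} to the remaining part of each $J+j\alpha$. Together with \eqref{e:conf} and \eqref{e:almost}, this gives
\[
\int_JZ_l\,d\tau\ge\tau(\T)-C\lambda^L\omega_k-C\lambda^{n-l}.
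\]
Next, let $u=\sup_JZ_l-Z_l\ge0$ on $J$. The number of components of $\{u>t\}$ has integral over $t>0$ at most $\sup u+\Var_Ju$, which is at most $C/\nu(J)$ by \eqref{e:dist}. So \eqref{e:neg} gives
\[
\int_Ju\,d\tau=\int_0^\infty\tau\{u>t\}\,dt\ge-C\lambda^L\omega_k .
\]
We add the last two inequalities. Since $\tau(J)\ge0$ and $\sup_JZ_l\le C/\nu(J)$, we obtain
\[
\frac{\tau(J)}{\nu(J)}\ge2\varepsilon_0\,\tau(\T)-C\lambda^L\omega_k-C\lambda^{n-l}
\]
for some $\varepsilon_0=\varepsilon_0(V)\in(0,1)$. Take the infimum over $J$ and add the results for the two choices of $\tau$. This yields
\[
\omega_k-\omega_l\ge2\varepsilon_0\omega_k-C\lambda^L\omega_k-C\lambda^{n-l}.
\]
Fix $L$ with $C\lambda^L\le\varepsilon_0$. Then $\omega_{k-L}\le(1-\varepsilon_0)\omega_k+C\lambda^{n-k}$. Iterating from $k=n$ and using Step 1, we get $\omega_0\le C\zeta^n$.

Finally, lengthening an arc $J$ by two full turns does not change $m(J)-\nu(J)$. So this difference is at most $3\omega_0$ in absolute value.
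\end{proof}

For a function $\psi$, write $e_k[\psi](x)=\int\psi\,dm_{k,x}-\int\psi\,d\nu$. Suppose that $\psi\circ h^{-1}$ is piecewise continuous, with modulus of continuity $\varpi$ on each piece. Partition $\T$ into at most $C_\psi\zeta^{-k/2}$ arcs of $\nu$-measure at most $\zeta^{k/2}$, on each of which $\psi$ is continuous. The Claim gives
\[
\sup|e_k[\psi]|\le2\varpi(\zeta^{k/2})+CC_\psi\sup|\psi|\,\zeta^{k/2}.
\]
Since $\eta_k\le6\sup|e_k|$, taking $\psi=N$ proves the assertions for piecewise $C^2$ and piecewise $C^{2+\gamma}$ maps. For any $\psi\in L^1(\nu)$, \eqref{e:conf} gives
\[
\int_{B(x,1/q_k)}|e_k[\psi]|\,Z_k\,d\nu\le12\,\|\psi\|_{L^1(\nu)}.
\]
Approximating $N$ in $L^1(\nu)$ by continuous functions shows that $\eta_k\to0$ in class AC. \qed

\section{Proof of Theorem \ref{t:all}}

\begin{lemma}\label{l:model}
Under either hypothesis of Theorem \ref{t:all}, $w_k\asymp e^{-X_k}$ for all large $k$.
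\end{lemma}

\begin{proof}
In case (a) the two functions are equal. In case (b), let $\tilde\phi$ be the function of mean zero with $d\tilde\phi=N\nu$, which exists because $\cN=0$. Let $\tilde P$ be the function $P_k$ associated with $\tilde\phi$. By \eqref{e:dphi}, it suffices to show that $a\osc\tilde P=O(1)$.

By Lemma \ref{l:average} and the hypothesis on $\alpha$, we have $a\eta_k\le1$ for large $k$. The function $g=S_q\tilde\phi$ satisfies $dg=e_kZ_k\nu$, so $|g(l\theta)-g(0)|\le\eta_k$ for $0\le l\le a$. Lemma \ref{l:block} therefore gives
\[
b\,g(0)=sa\big(\tilde P(sb/A)-\tilde P(0)\big)+O(1),\qquad0\le b\le a .
\]
For $b=a$ the right side is $O(1)$, because $|1-a/A|\le2/a$. Thus $ag(0)=O(1)$, and so the right side is $O(1)$ for every $b$. The points $sb/A$ are $2/a$-dense in $\T$, and $\tilde P$ is $V/2$-Lipschitz.
\end{proof}

\begin{lemma}\label{l:coupling}
On a suitable probability space there are a uniformly distributed $x\in\T$ and mutually independent, uniformly distributed $t_0,t_1,\ldots\in\T$ such that $\|q_kx-t_k\|\le4/a_{k+1}$ for all $k$.
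\end{lemma}

\begin{proof}
Let $\cQ_k$ be the partition of $[0,1)$ by the points $j\alpha$, $0\le j<q_k$. Then $\cQ_{k+1}$ refines $\cQ_k$, and each atom $[l,l')$ of $\cQ_k$ satisfies
\[
\|q_kl\|\le1/a_{k+1},\qquad|q_k(l'-l)-1|\le1/a_{k+1}.
\]
Choose $x$ uniformly. Given $x$, choose points $x_k$ independently and uniformly in the atoms $\cQ_{k+1}(x)$. Put $t_k=(x_k-l)/(l'-l)$, where $[l,l')=\cQ_k(x)$.

The law of $(x_0,\dots,x_{k-1})$ given $x$ depends only on $\cQ_k(x)$. So, conditionally on $\cQ_k(x)$ and $x_0,\dots,x_{k-1}$, the point $x$ is uniform in $\cQ_k(x)$, and hence so is $x_k$. Thus $t_k$ is uniform and independent of $t_0,\dots,t_{k-1}$. The estimate follows from the bounds above and $|x-x_k|\le2/q_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
We use the coupling of Lemma \ref{l:coupling}. The estimates below hold almost surely for all large $n$. Write $X^\pm=\max\{\pm X,0\}$. Since $\int e^{X_k^-}dt\le2$, Markov's inequality and the Borel--Cantelli lemma give
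\begin{equation}\label{e:negative}
\sum_{k\le n}X_k^-(t_k)\le2n .
\end{equation}
Put $Y_n=\sum_{k\le n}X_k^+(t_k)\ge0$. As $X_k$ is $Va_{k+1}$-Lipschitz,
\begin{equation}\label{e:Y}
\sum_{k\le n}X_k(t_k)=Y_n+O(n),\qquad\sum_{k\le n}X_k(q_kx)=Y_n+O(n).
\end{equation}

Let $t=q_nx$, and for $0<u\le1$ put
\[
\overline X(u)=-\log\Big(\frac1{2u}\int_{t-u}^{t+u}e^{-X_n}\Big).
\]
By the Borel--Cantelli lemma, $B(t,n^{-2})$ contains none of the points $q_n\beta_i$. So $X_n$ is affine there, with some slope $\sigma$. On one half of this interval $X_n\le X_n(t)$, whence
\begin{equation}\label{e:a}
\overline X(u)\le X_n(t)+\log(2n^2).
\end{equation}
On one quarter of it $X_n\le X_n(t)-|\sigma|/(2n^2)$. Since $\int_\T e^{-X_n}=1$, this gives $|\sigma|\le2n^2(X_n(t)+\log(2n^2))$. Therefore
\begin{equation}\label{e:b}
\overline X(u)\ge(1-\tfrac2n)X_n(t)-O(1)\qquad\text{for }u\le n^{-3}.
\end{equation}
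Using only $\int_\T e^{-X_n}=1$, we also have
\begin{equation}\label{e:c}
\overline X(u)\ge-3\log n\qquad\text{for }u\ge n^{-3}.
\end{equation}

Let $E(r)=\log\big(2r/\nu(B(x,r))\big)$, and let $1/q_{n+1}\le r\le1/q_n$. By Proposition \ref{p:product}, Lemma \ref{l:model}, \eqref{e:endpoint} and \eqref{e:Y},
\[
E(r)=\sum_{k<n}X_k(q_kx)+\overline X(q_nr)+O(n),\qquad E(1/q_{n+1})=Y_n+O(n).
\]
Put $r_n=\max\{n^{-3}/q_n,1/q_{n+1}\}$, so that $\log(1/r_n)\sim\log q_n$. From \eqref{e:Y}--\eqref{e:c} we obtain
\begin{align*}
E(r)&\le Y_n+Cn&&\text{for }1/q_{n+1}\le r\le1/q_n,\\
E(r)&\ge(1-\tfrac2n)Y_n-Cn&&\text{for }1/q_{n+1}\le r\le r_n,\\
E(r)&\ge Y_{n-1}-Cn&&\text{for }r_n\le r\le1/q_n .
\end{align*}
The first inequality, and the second at $r=r_n$, give
\[
\limsup_{r\to0}\frac{E(r)}{\log(1/r)}=\limsup_{n\to\infty}\frac{Y_n}{\log q_n}+O(\chi).
\]
The first at $r=1/q_{n+1}$, and the last two, give
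\[
\liminf_{r\to0}\frac{E(r)}{\log(1/r)}=\liminf_{n\to\infty}\frac{Y_n}{\log q_{n+1}}+O(\chi).
\]
With Lemma \ref{l:dim} and \eqref{e:Y}, this proves \eqref{e:formula}.

In particular, $\dim_H(\mu_f)>0$ if and only if $Y_n/\log q_n$ is almost surely bounded. Let $W_j\ge0$ be the inner sum in \eqref{e:series}. Boundedness of $Y_n/\log q_n$ is equivalent to $\limsup_j2^{-j}W_j<\infty$. The $W_j$ are independent. By the two Borel--Cantelli lemmas, this upper limit is almost surely finite if and only if the series in \eqref{e:series} converges for some $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:two}]
Here $X_k$ has at most two affine pieces, and its oscillation is
\[
H_k=|c|\,a_{k+1}\|q_k\beta\|\big(1-\|q_k\beta\|\big)\asymp|c|\,a_{k+1}\|q_k\beta\| .
\]
Thus $X_k(t_k)=H_k\xi_k+\log\int_0^1e^{-H_k\xi}d\xi$, with $\xi_k$ independent and uniform on $[0,1]$. The integral lies between $1/(1+H_k)$ and $1$, and $\log(1+H)\le1+H/4$. Hence
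\[
H_k(\xi_k-\tfrac14)-1\le X_k(t_k)\le H_k .
\]
By symmetry, $\sum_{k\le n}H_k\xi_k\ge\frac12\sum_{k\le n}H_k$ with probability at least $1/2$. So along any given sequence of $n$, this happens infinitely often with probability at least $1/2$. With $\Theta=\limsup_n\sum_{k\le n}H_k/\log q_n$, it follows that $\Theta/4-\chi\le\Lambda_H\le\Theta$. The corollary follows from \eqref{e:formula} and $\dim_H(\mu_f)\le1$.
\end{proof}

\section{Proof of Proposition \ref{p:sharp}}

Let $\mathcal K$ be the Cantor set of sums $\sum_{j\ge1}\epsilon_j\theta_{4j}$ with $\epsilon_j\in\{0,1\}$. Since $q_k\theta_j\equiv q_j\theta_k\pmod1$, every $b\in\mathcal K$ satisfies
\begin{equation}\label{e:cantor}
\|q_kb\|\le|\theta_k|\sum_{j\le k}q_j+q_k\sum_{j>k}|\theta_j|\le\frac8{a_{k+1}} .
\end{equation}

\begin{proof}[Proof of (1)]
For $u\in[0,1]$, let $L_u$ be the PL homeomorphism that fixes $0$ and has slope $2/(1+u)$ on $(0,u)$ and slope $1/(1+u)$ on $(u,1)$. Given an orientation preserving analytic diffeomorphism $g$, consider the compact family
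\[
f_{u,v}=g\circ L_u+v,\qquad(u,v)\in[0,1]\times\T .
\]
For $0<u<1$, the map $f_{u,v}$ has breaks at $0$ and $u$, with jumps $\log2$ and $-\log2$.

For each $u$ there is exactly one $v(u)$ for which the rotation number is $\alpha$ \cite[\S11.1]{KH}. By compactness, $v(u)$ is continuous. The invariant measure $\mu_u$ of $f_{u,v(u)}$ is unique and has no atoms, so $u\mapsto\mu_u([0,u])$ is continuous. It goes from $0$ to $1$. Hence every position $\beta\in(0,1)$ occurs in the family.

Take $g=\mathrm{id}$ and $\beta\in\mathcal K\setminus(\Z+\alpha\Z)$. The two breaks lie on different orbits. The dimension is positive by \eqref{e:cantor} and Corollary \ref{c:two}.
\end{proof}

\begin{proof}[Proof of (2)]
We use a category argument of a kind familiar for diffeomorphisms; see \cite{H,M}. Take $g(x)=x+\frac1{10}\sin2\pi x$. On each of finitely many arcs, a lift of $f_{u,v}^q$ agrees with an entire function that has a complex critical point. Such a function is not a translation. So if $f_{u,v}$ has rational rotation number, it has finitely many periodic points, and these carry all its invariant measures.

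Let $O_j$ be the set of parameters for which there are finitely many open arcs $I_i$ such that $\sum|I_i|^{1/j}<2^{-j}$ and every invariant probability measure gives $\bigcup I_i$ mass greater than $1-2^{-j}$. By weak compactness, $O_j$ is open. It contains all parameters with rational rotation number. The rotation numbers of the parameters outside $O_j$ thus form a compact set without rationals, which is nowhere dense.

Hence, for a residual set of $\alpha$, every $f_{u,v}$ with rotation number $\alpha$ has its parameters in $\bigcap_jO_j$. The upper limit of the corresponding unions of arcs has full measure and Hausdorff dimension zero. By the proof of (1), one of these maps has the position $\beta$ chosen there.
\end{proof}

\begin{proof}[Proof of (3)]
Let $\sigma$ be a probability measure on $\mathcal K$ without atoms. Let $\phi$ be the right-continuous function of mean zero with
\[
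d\phi=\sum_ic_i(\delta_{\beta_i}-\delta_{\beta_i}*\sigma).
\]
Its only discontinuities are the jumps $c_i$ at the points $\beta_i$. Let $\nu$ be a weak limit point of the measures $m_{n,0}$ built from $\phi$.

The estimates \eqref{e:growth} and \eqref{e:almost} use only that $\phi$ has mean zero and bounded variation. They give $m_{n,0}(J)\le C\lambda^l$ for $J$ of level $l\le n$, so $\nu$ has no atoms. For continuous $\psi$,
\[
\Big|\int\psi(x+\alpha)e^{\phi(x)}\,dm_{n,0}(x)-\int\psi\,dm_{n,0}\Big|\le\frac{C\sup|\psi|}{Z_n(0)}\longrightarrow0 .
\]
Thus $\nu$ satisfies \eqref{e:conf}, and in particular it has full support. Put $h(x)=\nu([0,x])$ and $f(y)=h(h^{-1}(y)+\alpha)$. Then $Df=e^{\phi\circ h^{-1}}$, so $f$ is a P-homeomorphism with the prescribed data.

By \eqref{e:cantor}, $a_{k+1}|P_k|\le C$, so $w_k\asymp1$. Proposition \ref{p:product} gives $\nu(B(x,r))\ge r^C$ for all small $r$. By Lemma \ref{l:dim}, $\dim_H(\mu_f)>0$.
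\end{proof}

\end{document}
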